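# Covariance-Based Activity Detection in Arbitrary Multi-Cell Networks With Finitely Many Antennas: Fundamental Limits and an Efficient Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, up to a logarithmic factor, when device activity detection is possible in a cooperative massive MIMO network with arbitrary large-scale fading coefficients and a finite number $M$ of antennas per base station (BS). We attach to each set of devices an effective number of BSs that hear it. A polynomial-time detector finds the active devices exactly if, in each set, the expected number of active devices is at most this number times $L^2$ divided by a logarithm, where $L$ is the signature length. A converse valid for all detectors shows that this requirement on $L$ is tight up to a logarithmic factor in every network. For cellular networks with path-loss exponent $\gamma>2$ and no power control, the number of detectable active devices per cell is $\min\{LM^{1/\gamma},L^2\}$ up to logarithmic factors. The known quadratic law therefore requires about $L^\gamma$ antennas. The new law is attained without cooperation and, when $M$ is at least of order $L$, without knowledge of the large-scale fading coefficients.

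## I. Introduction

In massive machine-type communication, a large population of devices shares the uplink, and few of them have data at any moment. Each active device announces itself with a preassigned signature sequence of length $L$, and the network must decide which sequences were sent. The covariance-based approach [2] makes this decision from the sample covariance of the signals at the $M$ antennas of a base station (BS). A covariance matrix has $L^2$ real entries, and about $L^2$ active devices can indeed be detected in a single cell [3], [4].

Wang, Liu, Wang, and Yu [1] extended this quadratic law to $B$ cooperating hexagonal cells with $N$ devices each. For a path-loss exponent $\gamma>2$, they proved that the maximum likelihood estimator (MLE) is consistent with $K=\mathcal O(L^2/\log^2(BN/L^2))$ active devices per cell. Their theorem concerns the limit $M\to\infty$ and the global solution of a nonconvex problem. It does not say how many antennas are needed, or what happens under shadowing or in a cell-free layout. They also pose two open problems: guarantees for concrete algorithms, and unknown large-scale fading.

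This paper treats finite $M$ and imposes no assumption on the large-scale fading coefficients. We give a condition under which an efficient detector succeeds, and a nearly identical condition that every detector needs. For the cellular model of [1], these conditions yield the law

$$K\asymp\min\Big\{L\Big(\frac{M}{\log (BN)}\Big)^{1/\gamma},\ \frac{L^2}{\log (BN)}\Big\}\tag{1}$$

when $N/K$ is at least a fixed power of $BN$. The first term is sharp up to a constant, and the second up to a factor $\log(2+M)$.

### A. Related Works

For one cell, [3] proves finite-antenna guarantees for non-negative least squares and a constrained MLE. The works [4], [7] study the identifiability transition, and [8] studies the robustness of covariance estimators. With comparable gains and a fresh measurement matrix for each sample, [9] shows that order $(K/L)^2\log N$ samples are necessary and sufficient. Finite-blocklength bounds for one BS appear in [10]. For several cells, [5] reduces consistency of the MLE to a linear program, and [6] proposes an algorithm for cell-free systems. We know of no earlier matching bounds for general networks with finite $M$.

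**Table I. Theoretical results on covariance-based detection.**

| Reference | Network | Antennas | Detector | Converse for all detectors |
|---|---|---|---|---|
| [3] | One cell | Finite | Polynomial time | No |
| [9] | One cell, comparable gains | Finite | Polynomial time | Yes |
| [5] | Arbitrary (numerical test) | Infinite | Global MLE | No |
| [1] | Hexagonal, $\gamma>2$ | Infinite | Global MLE | No |
| This paper | Arbitrary | Finite | Polynomial time | Yes |

Several of our ingredients have predecessors. Subset conditions of multiple-access type were used for support recovery, at fixed sparsity, in [11]. Our effective noise is a truncated form of the effective interference of Tse and Hanly [12]. Nulling the nearest interferers is known to give an SINR that grows with exponent $\gamma/2$ [13], [14]. Successive detection of activity appears in [15], and successive MMSE cancellation in [16]. Our weights are related to the leverage-score reweighting of [17]. The detector for unknown gains uses Capon's estimator [18] and the Dantzig selector [19].

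### B. Main Contributions

- *Limits for arbitrary networks.* Theorems 1 and 2 give a sufficient and a necessary condition in terms of one family of $B\times B$ matrices. No geometry, summability, or bounded dynamic range is assumed.
- *An efficient detector that is nearly optimal in every network.* If any detector works, ours works with signatures longer by a logarithmic factor and with the same number of antennas, provided that this number is at least logarithmic (Theorem 3).
- *The finite-antenna scaling law.* Theorem 4 proves (1). It also identifies how much power control restores the exponent $1/2$, and shows that cooperation does not change the law.
- *Unknown large-scale fading.* Theorem 5 attains the same law, with one more logarithm in the quadratic term, when $M$ is at least of order $L$.

### C. Paper Organization and Notations

Section II gives the model, Section III the main results, and Section IV the detector. Section V concludes, and the proofs are in the appendices.

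We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_{\rm op}$ for the operator norm, and $\langle F,G\rangle=\operatorname{tr}(FG)$ for Hermitian matrices. Logarithms are natural. The positive constants $c$ and $C$ may change from line to line. In hypotheses, $c$ is sufficiently small and $C$ sufficiently large. They are absolute, except in Theorems 4 and 5 and their proofs, where they may depend on $\gamma$ and on the power control exponent $\alpha$.

## II. System Model and Problem Formulation

### A. System Model

There are $B$ BSs with $M$ antennas each, and $n$ devices in total. The activity indicators $a_j$ are independent Bernoulli variables with means $p_j\in(0,1/2]$. The large-scale fading coefficient, or gain, from device $j$ to BS $b$ is an arbitrary number $g_{bj}\ge0$, normalized by the noise power. BS $b$ receives

$$Y_b=\sum_{j=1}^n a_j\sqrt{g_{bj}}\,s_jh_{bj}^T+W_b\in\mathbb C^{L\times M},\tag{2}$$

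where the entries of all $h_{bj}$ and $W_b$ are independent $\mathcal{CN}(0,1)$. Given $a$ and $S=[s_1,\dots,s_n]$, the columns of $Y_b$ are independent $\mathcal{CN}(0,\Sigma_b)$, where

$$\Sigma_b=\Sigma_b(a)=I+\sum_ja_jg_{bj}s_js_j^H .\tag{3}$$

The sample covariance is $\widehat\Sigma_b=Y_bY_b^H/M$. We use the two signature ensembles of [1].

**Assumption 1.** The signatures are independent of each other and of everything else. They are uniform on $\{(\pm1\pm\mathrm i)/\sqrt2\}^L$ (Type I) or on the complex sphere of radius $\sqrt L$ (Type II).

### B. Problem Formulation

A detector maps $(Y_1,\dots,Y_B,S)$ to an estimate $\hat a\in\{0,1\}^n$. Except in Theorem 5, it knows the gains and the $p_j$. Our positive results guarantee $\mathbb P(\hat a\ne a)\le\delta$ for a given $\delta\in(0,1)$, and involve

$$t\triangleq\log(2nB/\delta).\tag{4}$$

Our converse rules out a weak requirement. Call a detector *reliable* if $\mathbb P(\hat a_j\ne a_j)\le p_j/12$ for every $j$. For comparison, declaring all devices inactive gives error probability $p_j$.

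## III. Detection Performance Analysis

### A. Effective Noise and Effective Number of BSs

A BS can remove a strong device by spending one of its $L$ signal dimensions. Given a budget of $\ell>0$ dimensions, define $\theta_b$ and $\tau_b$ by

$$\ell=\frac1{\theta_b}+\sum_jp_j\min\Big\{1,\frac{g_{bj}}{\theta_b}\Big\},\qquad \tau_b\triangleq\ell\theta_b=1+\sum_jp_j\min\{g_{bj},\theta_b\}.\tag{5}$$

The right side of the first equation decreases strictly from $\infty$ to $0$ as $\theta_b$ grows. Hence $\theta_b$ is unique, and both $\theta_b$ and $\tau_b$ are nonincreasing in $\ell$.

Device $j$ is *strong at BS $b$* if $g_{bj}\ge\theta_b$. On average at most $\ell$ such devices are active, and $\tau_b$ is the effective noise level that remains after nulling them. Let $\mathcal W$ be the set of devices that are strong at no BS.

For a set $\mathcal U$ of devices, define

$$\begin{gathered}u_j\triangleq\sqrt M\Big(\frac{g_{1j}}{\tau_1},\dots,\frac{g_{Bj}}{\tau_B}\Big)^T,\qquad A_{\mathcal U}\triangleq\sum_{j\in\mathcal U}p_ju_ju_j^T,\\ K_{\mathcal U}\triangleq\sum_{j\in\mathcal U}p_j,\qquad d(\mathcal U)\triangleq\operatorname{tr}\big[A_{\mathcal U}(I+A_{\mathcal U})^{-1}\big].\end{gathered}\tag{6}$$

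Here $K_{\mathcal U}$ is the expected number of active devices in $\mathcal U$. The number $d(\mathcal U)\in[0,B]$ is the *effective number of BSs* that hear $\mathcal U$.

### B. Sufficient and Necessary Conditions

**Theorem 1 (Achievability).** Under Assumption 1, take $\ell=L/16$. Suppose that $\min\{L,M\}\ge Ct$ and

$$K_{\mathcal U}\,t\le c\,L^2\,d(\mathcal U)\qquad\text{for all }\mathcal U\subseteq\mathcal W.\tag{7}$$

Then Algorithm 1 of Section IV returns $\hat a=a$ with probability at least $1-\delta$. It uses a number of arithmetic operations polynomial in $n,B,L,M$, and $\log(1/\min_jp_j)$.

*Proof:* See Appendix C.

**Theorem 2 (Converse).** Under Assumption 1, take $\ell=C_0L$ for a suitable absolute constant $C_0\geq 1$. Let $M\ge1$ and $L\ge\log(12B)$. If a reliable detector exists, then

$$\sum_{j\in\mathcal U}p_j\log\frac1{p_j}\le136\,L^2\log\det(I+A_{\mathcal U})\qquad\text{for all }\mathcal U.\tag{8}$$

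*Proof:* See Appendix D.

Condition (8) has the form of the capacity region of a Gaussian multiple-access channel with $B$ receive antennas, blocklength $L^2$, and channel vectors $u_j$. The two conditions can be compared in every network.

**Theorem 3 (Near-optimality).** Fix any gains and activity probabilities. Suppose that a reliable detector exists with parameters $(L,M)$, where $L\ge\log(12B)$. Put

$$\Lambda\triangleq\log(e+MB)\cdot\max\Big\{1,\frac{t}{\log(1/\max_jp_j)}\Big\}.\tag{9}$$

Then Algorithm 1 returns $\hat a=a$ with probability at least $1-\delta$ whenever its parameters satisfy $L'\ge C\max\{t,L\sqrt\Lambda\}$ and $M'\ge\max\{M,Ct\}$.

*Proof:* See Appendix E.

Suppose that $M$, $B$, and $1/\delta$ are polynomial in $n$. The loss in signature length is then $\mathcal O(\log n)$. It is $\mathcal O(\sqrt{\log n})$ if $\max_jp_j\le n^{-\epsilon}$ for a fixed $\epsilon>0$.

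Theorem 1 also shows that the quadratic law needs no path-loss model.

**Corollary 1.** Suppose that any $B$ or fewer of the vectors $(g_{1j},\dots,g_{Bj})$ are linearly independent. If $L\ge Ct$ and $\sum_jp_j\le cBL^2/t$, then Algorithm 1 succeeds with probability at least $1-\delta$ for all sufficiently large $M$.

*Proof:* The $\tau_b$ do not depend on $M$, so $d(\mathcal U)\to\min\{|\mathcal U|,B\}$ as $M\to\infty$. For $|\mathcal U|\ge B$, (7) follows from the bound on $\sum_jp_j$. For $|\mathcal U|<B$, it follows from $K_{\mathcal U}\le|\mathcal U|$. ∎

### C. Scaling Law for Cellular Networks

We now specialize to the cellular model, allowing fractional power control.

**Assumption 2.** The network consists of $B$ cells of a hexagonal tiling with unit radius, with a BS at each center. Each cell contains $N$ devices, placed independently and uniformly. Moreover, $p_j=K/N$ and

$$g_{bj}=\rho\,D_{bj}^{-\gamma}\,D_j^{\alpha\gamma}.\tag{10}$$

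Here $D_{bj}$ is the distance from device $j$ to BS $b$, and $D_j$ is the distance to its own BS. The parameters satisfy $\rho>0$, $\gamma>2$, $\alpha\in[0,1]$, and $(1-\alpha)\gamma\ne2$.

The choice $\alpha=0$ is the path-loss model of [1], and $\alpha=1$ is channel inversion. Define

$$\gamma_{\rm e}\triangleq\max\{2,(1-\alpha)\gamma\},\qquad M_0\triangleq\max\big\{(K/L)^{\gamma_{\rm e}},(\rho L)^{-2}\big\}.\tag{11}$$

**Theorem 4 (Scaling law).** Under Assumptions 1 and 2, let $K\ge CL$ and $L\ge Ct$.

(i) Suppose that $Kt\le cL^2$ and $M\ge CM_0t$. Then each BS can detect its own cell in polynomial time from its own received signal, and all decisions are correct with probability at least $1-\delta$.

(ii) With probability at least $1-\delta$ over the positions, a reliable detector, even a fully cooperative one, can exist only if

$$M\ge cM_0\log(N/K)\qquad\text{and}\qquad K\log(N/K)\le CL^2\log(2+M).$$

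*Proof:* See Appendix F.

When $\log(N/K)$ is of order $t$, the required number of antennas is thus $M_0t$ up to a constant, throughout the range $CL\le K\le cL^2/t$. For $\alpha=0$ and $\rho L\ge1$, this is (1).

With the value $\gamma=3.76$ used in [1], the antenna requirement grows as $(K/L)^{3.76}$, so reaching $K\approx L^2$ takes about $L^{3.76}$ antennas. The cause is the near-far effect. A BS can null only about $L$ nearby devices, and those it cannot null mask the cell edge. Any power control exponent $\alpha>1-2/\gamma$ restores the requirement $(K/L)^2$.

**Theorem 5 (Unknown large-scale fading).** Under Assumption 2 with Type I signatures, suppose that

$$K\ge CL,\qquad Kt^2\le cL^2,\qquad M\ge C\max\{L,M_0t\}.$$

Then the conclusion of Theorem 4(i) holds even if each BS knows only the signatures, the list of devices in its cell, and the parameters $K,\rho,\gamma,\alpha$.

*Proof:* See Appendix G.

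## IV. An Efficient Detection Algorithm

Throughout this section, $\ell=L/16$ and $\min\{L,M\}\ge Ct$. We analyze each test with all earlier decisions replaced by the true values. If all these tests are correct, then so is the actual run.

An event holds *with high probability* (w.h.p.) if it fails with probability at most $e^{-C't}$, where $C'$ can be made as large as we wish by adjusting the other constants. By (4), any $\mathcal O(nB)$ such events hold together with probability at least $1-\delta$.

### A. Stage I: Local Detection of Strong Devices

BS $b$ tests the devices that are strong at $b$ in decreasing order of $g_{bj}$. To test device $i$, it forms the orthogonal projector $P$ that annihilates the signatures it has already declared active. It declares $i$ active if and only if

$$v^H\widehat\Sigma_bv\ge g_{bi}L/4,\qquad v=Ps_i/\|Ps_i\|.\tag{12}$$

**Proposition 1.** W.h.p., at most $L/8$ of the devices strong at BS $b$ are active. Each test (12) is correct w.h.p.

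*Proof:* See Appendix B.

### B. Stage II: Cooperative Cancellation in the Covariance Domain

Let $\mathcal H$ be the real space of $L\times L$ Hermitian matrices with zero diagonal. Let $z_j\in\mathcal H$ be $s_js_j^H$ with its diagonal set to zero. Let $P_b$ be the orthogonal projector that annihilates all signatures declared active by BS $b$ in Stage I. Put

$$\mathcal V_b=\{F\in\mathcal H: P_bFP_b=F\}.$$

When $\operatorname{rank}P_b\ge7L/8$, counting the $L$ diagonal constraints gives

$$\dim\mathcal V_b\ge(7L/8)^2-L\ge L^2/2.\tag{13}$$

Let $\Pi$ be the orthogonal projector from $\mathcal H^B=\mathbb R^B\otimes\mathcal H$ onto $\mathcal V=\mathcal V_1\times\dots\times\mathcal V_B$.

Let $\mathcal U\subseteq\mathcal W$ be the set of undecided devices, with weights $w_j\ge p_j$. Define

$$T=I+\sum_{j\in\mathcal U}w_ju_ju_j^T,\qquad\kappa_j=u_j^TT^{-1}u_j,\qquad d_w=\operatorname{tr}(I-T^{-1})=\sum_{j\in\mathcal U}w_j\kappa_j.\tag{14}$$

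We use the following operators:

- $\mathcal T=T\otimes\mathrm{Id}$, acting on $\mathcal H^B$.
- $\mathcal R$, the inverse of $\Pi\mathcal T\Pi$ on $\mathcal V$, extended by zero on $\mathcal V^\perp$.
- $\mathcal E_j:\mathcal H\to\mathcal H^B$, given by $X\mapsto u_j\otimes X$.
- $\mathcal R_j=\mathcal E_j^*\mathcal R\mathcal E_j$, acting on $\mathcal H$.

To test $i\in\mathcal U$, compute the filter $F=(F_1,\dots,F_B)=\mathcal R\mathcal E_iz_i$ and the number $q=\langle z_i,\mathcal R_iz_i\rangle$. Declare $i$ active if and only if

$$Z\triangleq\sum_b\frac{\sqrt M}{\tau_b}\Big\langle F_b,\ \widehat\Sigma_b-\sum_{j\notin\mathcal U}\hat a_jg_{bj}s_js_j^H\Big\rangle\ \ge\ \frac q2.\tag{15}$$

**Proposition 2.** Let $\mathcal U$, $w$, $i$, and a number $\kappa$ be determined by the activities and signatures of the devices outside $\mathcal W$. Suppose that

$$\max_{j\in\mathcal U}\kappa_j\le\kappa,\qquad\operatorname{tr}\mathcal R_i\ge\kappa L^2/8,\qquad\kappa L^2\ge Ct.$$

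Then the test (15) is correct w.h.p.

The difficulty is to find such a device $i$. Different BSs null different subspaces, which can destroy the interference cancellation for a particular device. Also, a rarely active device can spoil a test if its filter response is too large. We handle the first problem by averaging over devices, and the second by raising weights.

Set $\kappa=t/(cL^2)$, with $c$ from (7). Call the weights *admissible* if

$$w_j\ge p_j\ \text{ and }\ \kappa_j\le\kappa\ \text{ for all }j\in\mathcal U,\qquad\kappa\sum_{j\in\mathcal U}w_j\le4d_w.\tag{16}$$

**Proposition 3.** Under (7), admissible weights exist for every nonempty $\mathcal U\subseteq\mathcal W$ and can be found in polynomial time. If they are used and (13) holds for all $b$, then $\max_{j\in\mathcal U}\operatorname{tr}\mathcal R_j\ge\kappa L^2/8$.

Propositions 2 and 3 are proved in Appendix C.

> **Algorithm 1 (Nulling and successive cancellation).**
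> 1. Run Stage I at every BS. This decides all devices outside $\mathcal W$; if several BSs decide a device, keep any one decision. Set $\mathcal U=\mathcal W$.
> 2. Compute admissible weights for $\mathcal U$ by a fixed deterministic procedure.
> 3. Choose $i\in\mathcal U$ maximizing $\operatorname{tr}\mathcal R_i$, decide it by (15), and remove it from $\mathcal U$.
> 4. Repeat Steps 2 and 3 until $\mathcal U$ is empty.

## V. Conclusion

Activity detection in an arbitrary network with finitely many antennas is governed, up to a logarithmic factor, by the matrices $A_{\mathcal U}$, and an efficient detector attains this limit. In cellular networks, the near-far effect makes the load per cell grow as $LM^{1/\gamma}$ before it saturates near $L^2$.

Several questions remain. We have not closed the logarithmic gap between (7) and (8). Our guarantees concern new detectors, not coordinate descent for the MLE. They also concern random activity, whereas the infinite-antenna theorem of [1] is uniform over activity patterns and has a smaller logarithmic factor when $BN$ is close to $L^2$. Finally, our converse applies to the random signatures of Assumption 1, and signatures designed with knowledge of the gains may do better.

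## Appendix A: Concentration Tools

A signature $s$ of either type has the following properties.

**(P1)** We have $\|s\|^2=L$, $\mathbb Es=0$, and $\mathbb Ess^H=I$. For $F\in\mathcal H$, the variable $s^HFs=\langle F,z\rangle$ has mean zero and variance $\beta\|F\|^2$. Here $\beta=1$ for Type I and $\beta=L/(L+1)$ for Type II. To see this, expand the square and use invariance under multiplying one coordinate by $\mathrm i$.

**(P2)** For convex 1-Lipschitz $f$, we have $\mathbb P(|f(s)-\mathbb Ef(s)|\ge y)\le2e^{-cy^2}$. This is the inequality of Talagrand for Type I and of Lévy for Type II [20, Ch. 5].

**(P3)** For Hermitian $F$ and $k\ge1$, we have $\mathbb E|s^HFs-\operatorname{tr}F|^k\le k!\,(C\|F\|)^k$. This follows from the Hanson–Wright inequality for centered vectors satisfying (P2) [21]. It also holds for $s\sim\mathcal{CN}(0,I)$.

We use Bernstein's inequality [22, Thm. 2.10] in the following form. Let $\xi_j$ and $e_j\sim\mathrm{Bernoulli}(q_j)$ be all independent, with $\mathbb E|\xi_j|^k\le k!\,\sigma_j^k$ for $k\ge2$. With probability at least $1-2e^{-y}$,

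$$\Big|\sum_j(e_j\xi_j-q_j\mathbb E\xi_j)\Big|\le2\Big(y\sum_jq_j\sigma_j^2\Big)^{1/2}+y\max_j\sigma_j.\tag{17}$$

**Lemma 1.** Let $X=\sum_je_jx_js_js_j^H$, where $0\le x_j\le\bar x$ and the $e_j\sim\mathrm{Bernoulli}(q_j)$ are independent of each other and of the signatures. Put $\mu=\sum_jq_jx_j$.

(a) With probability at least $1-e^{-L}$, we have $\|X-\mu I\|_{\rm op}\le C(\sqrt{L\mu\bar x}+L\bar x)$. The same holds for independent $s_j\sim\mathcal{CN}(0,I)$.

(b) Let $L\ge Ct$ and $1+\mu\le L\bar x/16$. Let $P$ be a fixed orthogonal projector of rank at least $7L/8$, let $s$ be a further independent signature, and put $v=Ps/\|Ps\|$. Then w.h.p. $\|Ps\|^2\ge L/2$ and $1+v^HXv\le L\bar x/8$.

*Proof:* For a fixed unit vector $v$, (P3) and (17) give

$$|v^HXv-\mu|\le C(\sqrt{y\mu\bar x}+y\bar x)$$

with probability at least $1-2e^{-y}$. For (a), take $y=7L$ and a union bound over a $1/4$-net of the unit sphere with at most $9^{2L}$ points. For (b), $\|(I-P)s\|$ has mean at most $\sqrt{L/8}$, so by (P2) it is at most $\sqrt{L/2}$ w.h.p. Then condition on $s$ and take $y=\mathcal O(t)$. ∎

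**Lemma 2.** Let $\mathcal Q$ be a fixed operator on $\mathcal H$ with $0\preceq\mathcal Q\preceq\kappa\,\mathrm{Id}$ and $\operatorname{tr}\mathcal Q\ge\kappa L^2/8$. If $L\ge C$, then $\langle z,\mathcal Qz\rangle\ge\kappa L^2/64$ with probability at least $1-2e^{-cL}$.

*Proof:* Assume $\kappa=1$, and put $\mathcal F=\{\mathcal Q^{1/2}X:X\in\mathcal H,\ \|X\|\le1\}$. Then

$$f(s)\triangleq\|\mathcal Q^{1/2}z\|=\max_{F\in\mathcal F}s^HFs.$$

Every $F\in\mathcal F$ has $\|F\|_{\rm op}\le1$. Hence $\phi(s)=\max_{F\in\mathcal F}\|(I+F)^{1/2}s\|$ is convex and $\sqrt2$-Lipschitz. Since $\|s\|^2=L$, we have $\phi^2=L+f$ and $\sqrt L\le\phi\le\sqrt{2L}$.

Put $m=(\mathbb E\phi)^2-L\ge0$. Then $|f-m|\le2\sqrt{2L}\,|\phi-\mathbb E\phi|$, so (P2) gives

$$\mathbb P(|f-m|\ge y)\le2e^{-cy^2/L}.$$

By (P1), $\mathbb Ef^2=\beta\operatorname{tr}\mathcal Q\ge L^2/16$. Therefore $m\ge L/4-C\sqrt L$, and $f\ge L/8$ with the stated probability. ∎

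**Lemma 3.** Condition on $a$ and $S$. Let $P_b$ be orthogonal projectors with $\|P_b\Sigma_bP_b\|_{\rm op}\le\nu_b$, and let $F_b=P_bF_bP_b$ be fixed Hermitian matrices. If $M\ge t$, then w.h.p.

$$\Big|\sum_b\langle F_b,\widehat\Sigma_b-\Sigma_b\rangle\Big|\le C\Big(\frac tM\sum_b\nu_b^2\|F_b\|^2\Big)^{1/2}.$$

*Proof:* The sum consists of $BM$ independent terms $M^{-1}(\zeta^HG_b\zeta-\operatorname{tr}G_b)$, with $\zeta\sim\mathcal{CN}(0,I)$ and $G_b=\Sigma_b^{1/2}F_b\Sigma_b^{1/2}$. Moreover,

$$\|G_b\|^2=\operatorname{tr}\big[(F_bP_b\Sigma_bP_b)^2\big]\le\nu_b^2\|F_b\|^2.$$

Apply (P3) and (17), and use $t/M\le\sqrt{t/M}$. ∎

## Appendix B: Proof of Proposition 1

By (5), the expected number of active devices that are strong at $b$ is at most $\ell$. The Chernoff bound shows that their number is at most $2\ell=L/8$ w.h.p.

Fix a strong device $i$. Condition on the activities and signatures of the devices tested before it at BS $b$. This fixes $P$, which we may assume has rank at least $7L/8$.

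Let $\mathcal J$ contain all other devices $j\ne i$, strong or not. For $j\in\mathcal J$ we have $g_{bj}\le g_{bi}$. Since $g_{bi}\ge\theta_b$, it follows that $g_{bj}\le(g_{bi}/\theta_b)\min\{g_{bj},\theta_b\}$. Hence (5) gives

$$1+\sum_{j\in\mathcal J}p_jg_{bj}\le(g_{bi}/\theta_b)\,\tau_b=Lg_{bi}/16.$$

Now

$$v^H\Sigma_bv=a_ig_{bi}\|Ps_i\|^2+1+\sum_{j\in\mathcal J}a_jg_{bj}|v^Hs_j|^2.$$

By Lemma 1(b) with $\bar x=g_{bi}$, w.h.p. this is at least $Lg_{bi}/2$ if $a_i=1$, and at most $Lg_{bi}/8$ if $a_i=0$. Given $a$ and $S$, the ratio $v^H\widehat\Sigma_bv/v^H\Sigma_bv$ is an average of $M$ independent unit exponentials. It lies in $(1/2,2)$ w.h.p., so (12) is correct. ∎

## Appendix C: Proofs of Propositions 2 and 3 and Theorem 1

For $f\in\mathcal H^B$,

$$\langle f,\mathcal Rf\rangle=\max_{G\in\mathcal V}\big\{2\langle G,f\rangle-\langle G,\mathcal TG\rangle\big\}.$$

Removing the constraint $G\in\mathcal V$ gives $\mathcal R\preceq\mathcal T^{-1}$. Thus

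$$0\preceq\mathcal R\preceq\mathcal T^{-1},\qquad0\preceq\mathcal R_j\preceq\kappa_j\,\mathrm{Id},\qquad\mathcal R\mathcal T\mathcal R=\mathcal R,\tag{18}$$

where the last identity follows from the definition of $\mathcal R$. Note also that $\mathcal T=\mathrm{Id}+\sum_{j\in\mathcal U}w_j\mathcal E_j\mathcal E_j^*$.

### Proof of Proposition 2

Condition on the activities and signatures outside $\mathcal W$. This fixes the $P_b$ and $\mathcal R$, and leaves the pairs $(a_j,s_j)$, $j\in\mathcal U$, independent with their original laws. By Lemma 2 and (18), w.h.p.

$$q\ge\kappa L^2/64.\tag{19}$$

Put $F^{(j)}=\mathcal E_j^*F=\sum_b(u_j)_bF_b\in\mathcal H$. By (18),

$$\sum_b\|F_b\|^2+\sum_{j\in\mathcal U}w_j\|F^{(j)}\|^2=\langle F,\mathcal TF\rangle=q,\tag{20}$$

$$\|F^{(j)}\|^2\le\|\mathcal E_j^*\mathcal R^{1/2}\|_{\rm op}^2\,\|\mathcal R^{1/2}\mathcal E_iz_i\|^2\le\kappa q.\tag{21}$$

Since $\operatorname{tr}F_b=0$ and $\langle F^{(i)},z_i\rangle=q$, we have

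$$Z=a_iq+\sum_{j\in\mathcal U\setminus\{i\}}a_j\langle F^{(j)},z_j\rangle+\sum_b\frac{\sqrt M}{\tau_b}\langle F_b,\widehat\Sigma_b-\Sigma_b\rangle.\tag{22}$$

Given also $s_i$, the terms of the first sum are independent and centered. By (P3), (17), (20), (21), and $p_j\le w_j$, that sum is at most $C(\sqrt{tq}+t\sqrt{\kappa q})$ in absolute value w.h.p.

For the second sum, $P_b$ annihilates every active device that is strong at $b$. The other devices have $g_{bj}<\theta_b=16\tau_b/L$, and their terms $p_jg_{bj}$ sum to at most $\tau_b$. Lemma 1(a), applied without the conditioning, gives $\|P_b\Sigma_bP_b\|_{\rm op}\le C\tau_b$ for all $b$ w.h.p. By Lemma 3 and (20), the second sum is then at most $C\sqrt{tq}$ in absolute value w.h.p.

Combining these bounds with (19),

$$\frac{|Z-a_iq|}{q}\le C\Big(\sqrt{\frac{t}{\kappa L^2}}+\frac tL\Big)<\frac12.\qquad∎$$

### Proof of Proposition 3

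*Existence.* Maximize $\log\det T-\kappa\sum_jw_j$ over $w_j\ge p_j$. The objective is concave and tends to $-\infty$ at infinity, so a maximizer $w^*$ exists. Its partial derivatives are $\kappa_j-\kappa$. Hence $\kappa_j\le\kappa$ at $w^*$, with equality whenever $w_j^*>p_j$.

Condition (7) says that $\kappa K_{\mathcal U}\le d(\mathcal U)$, and $d_w$ is nondecreasing in $w$. Therefore

$$\kappa\sum_jw_j^*=\kappa K_{\mathcal U}+\sum_j(w_j^*-p_j)\kappa_j\le d(\mathcal U)+d_{w^*}\le2d_{w^*}.$$

Each $\kappa_j$ is nonincreasing in $w$, so every $w$ with $w^*\le w\le2w^*$ is admissible.

*Computation.* Each $\kappa_j$ is convex in $w$ and $d_w$ is concave, so the admissible set is convex. It contains a cube of side $\min_jp_j$ and lies in $\{w\ge0:\sum_jw_j\le4B/\kappa\}$. The gradient of a violated constraint gives a separating hyperplane. The ellipsoid method therefore finds an admissible point in polynomial time.

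*Selection.* We have $\operatorname{tr}(\mathcal R\mathcal T)=\operatorname{tr}\Pi$ and $\mathcal R=\Pi\mathcal R\Pi\preceq\Pi\mathcal T^{-1}\Pi$. Hence

$$\sum_jw_j\operatorname{tr}\mathcal R_j=\operatorname{tr}\Pi-\operatorname{tr}\mathcal R\ \ge\ \operatorname{tr}\big[\Pi(\mathrm{Id}-\mathcal T^{-1})\big]=\sum_b\big(1-(T^{-1})_{bb}\big)\dim\mathcal V_b.$$

Each coefficient $1-(T^{-1})_{bb}$ is nonnegative, and they sum to $d_w$. By (13) and (16), the right side is at least

$$\frac{L^2d_w}{2}\ge\frac{\kappa L^2}{8}\sum_jw_j.$$

Some $j$ therefore has $\operatorname{tr}\mathcal R_j\ge\kappa L^2/8$. ∎

### Proof of Theorem 1

Proposition 1 handles the at most $nB$ tests of Stage I and gives (13). In Stage II, the weights and the order of the tests depend only on the fixed parameters and on $\Pi$. They are thus determined by the activities and signatures outside $\mathcal W$.

By Proposition 3, each of the at most $n$ tests meets the hypotheses of Proposition 2, since $\kappa L^2=t/c$. A union bound gives the error probability. Apart from computing the weights, each step is linear algebra in dimension at most $BL^2$. ∎

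## Appendix D: Proof of Theorem 2

The proof reveals half of the active devices, so that their signals act as a known noise floor. It then compares the remaining problem with an additive Gaussian channel.

**Step I: Side information.** Let $r_j=a_j\epsilon_j$, where the $\epsilon_j$ are independent fair bits. Reveal $\Omega=(r,S,a_{\mathcal U^c})$. Given $\Omega$, the $a_j$ with $j\in\mathcal U$ are independent. They equal $1$ if $r_j=1$, and otherwise are Bernoulli with mean

$$p_j'=\frac{p_j}{2-p_j}\in\Big[\frac{p_j}2,\frac{2p_j}3\Big].$$

Apply Lemma 1(a) with $e_j=r_j$ and $x_j=\min\{g_{bj},\theta_b\}$. Here $\mu=(\tau_b-1)/2$ and $\bar x=\tau_b/(C_0L)$. For large $C_0$, the deviation in the lemma is at most $\tau_b/4$. Hence the event

$$\mathcal G=\{\Sigma_b(r)\succeq\tau_bI/4\text{ for all }b\}$$

has probability at least $1-Be^{-L}\ge11/12$. It is determined by $\Omega$.

Let $J(\Omega)$ be the mutual information between $a_{\mathcal U}$ and $Y=(Y_1,\dots,Y_B)$, given the value of $\Omega$.

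**Step II: Lower bound.** By independence, $J(\Omega)$ is at least the sum over $j\in\mathcal U$ of the conditional informations between $a_j$ and $Y$.

The event $\mathcal G_j=\mathcal G\cap\{r_j=0\}$ has probability at least $11/12-1/4=2/3$. Conditioned on it, $a_j$ is Bernoulli$(p_j')$ and independent of $\Omega$. A reliable detector has conditional error probability at most $p_j/8\le p_j'/4$.

Let $h$ be the binary entropy. For $x\le1/3$, concavity gives

$$h(x)-h(x/4)\ge\frac{3x}4\log\frac{1-x}x\ge\frac{3x}8\log\frac1x.$$

Fano's inequality therefore yields

$$\mathbb E[1_{\mathcal G}J]\ge\frac23\sum_{j\in\mathcal U}\big(h(p_j')-h(p_j'/4)\big)\ge\frac18\sum_{j\in\mathcal U}p_j\log\frac1{p_j}.\tag{23}$$

**Step III: Upper bound.** Fix a value of $\Omega$ in $\mathcal G$. Regard $f_j=u_j\otimes s_js_j^H$ as a vector in the real $BL^2$-dimensional space of $B$-tuples of Hermitian matrices. Put $\Phi x=\sum_{j\in\mathcal U}x_jf_j$. The covariance $\Gamma$ of $\Phi a$ satisfies

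$$\Gamma\preceq\bar\Gamma\triangleq\sum_{j\in\mathcal U}p_jf_jf_j^T.$$

Introduce the auxiliary observation $V=\Phi a+G$, where $G$ is an independent standard Gaussian vector in that space. Then

$$J\le I(a;V)+I(a;Y\mid V),\qquad I(a;V)\le\tfrac12\log\det(I+\Gamma).\tag{24}$$

Let $\bar a=\mathbb E[a\mid V]$. Both $a$ and $\bar a$ dominate $r$ entrywise, so $\Sigma_b(a)$ and $\Sigma_b(\bar a)$ both dominate $\tau_bI/4$.

The sum of the two Kullback–Leibler divergences between $\mathcal{CN}(0,\Sigma)$ and $\mathcal{CN}(0,\Sigma')$ equals

$$\operatorname{tr}\big[\Sigma^{-1}(\Sigma-\Sigma')\Sigma'^{-1}(\Sigma-\Sigma')\big].$$

Use the Gaussian law with covariances $\Sigma_b(\bar a)$ as a reference law for $Y$ given $V$. Since $Y$ and $V$ are independent given $a$,

$$I(a;Y\mid V)\le\mathbb E\sum_b\frac{16M}{\tau_b^2}\|\Sigma_b(a)-\Sigma_b(\bar a)\|^2=16\,\mathbb E\|\Phi(a-\bar a)\|^2.$$

The conditional mean does at least as well as the best affine estimator, so

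$$\mathbb E\|\Phi(a-\bar a)\|^2\le\operatorname{tr}\big[\Gamma(I+\Gamma)^{-1}\big]\le\log\det(I+\Gamma).$$

With (24), this gives $J\le17\log\det(I+\bar\Gamma)$ on $\mathcal G$.

**Step IV: Averaging over the signatures.** We have $\mathbb E\bar\Gamma=A_{\mathcal U}\otimes\mathcal C$, where $\mathcal C$ is the second-moment operator of $ss^H$. It acts in dimension $L^2$ and has trace $\mathbb E\|ss^H\|^2=L^2$, so its eigenvalues average to $1$. Two applications of Jensen's inequality give

$$\mathbb E[1_{\mathcal G}J]\le17\log\det(I+A_{\mathcal U}\otimes\mathcal C)\le17L^2\log\det(I+A_{\mathcal U}).$$

Together with (23), this proves (8). ∎

## Appendix E: Proof of Theorem 3

Unprimed quantities refer to $(\ell,M)$ with $\ell=C_0L$. Primed quantities refer to $(\ell',M')$ with $\ell'=L'/16\ge\ell$. By the monotonicity in (5), $\mathcal W'\subseteq\mathcal W$ and $\tau_b'\le\tau_b$.

Fix $\mathcal U\subseteq\mathcal W'$. We have $A'_{\mathcal U}=DA_{\mathcal U}D$ for a diagonal matrix $D\succeq I$. This matrix has the same eigenvalues as $A_{\mathcal U}^{1/2}D^2A_{\mathcal U}^{1/2}\succeq A_{\mathcal U}$. Hence $d'(\mathcal U)\ge d(\mathcal U)$.

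For $j\in\mathcal W$ we have $g_{bj}/\tau_b<1/\ell$. Also $\sum_{j\in\mathcal W}p_jg_{bj}\le\tau_b$. Every row sum of the nonnegative matrix $A_{\mathcal U}$ is thus at most $MB/\ell$, and $\|A_{\mathcal U}\|_{\rm op}\le MB$.

The inequality $\log(1+x)\le(1+\log(1+x))\,x/(1+x)$ now gives

$$\log\det(I+A_{\mathcal U})\le2\log(e+MB)\,d(\mathcal U).$$

By Theorem 2,

$$K_{\mathcal U}t\le272\,L^2\Lambda\,d'(\mathcal U)\le cL'^2d'(\mathcal U).$$

This is (7) for the primed system, and Theorem 1 applies. ∎

## Appendix F: Proof of Theorem 4

**Step I: Geometry.** A device in cell $b$ has $g_{bj}=\rho D_j^{-(1-\alpha)\gamma}\ge\rho$. A device outside cell $b$ has $g_{bj}\le\rho D_{bj}^{-\gamma}$ and $D_{bj}\ge\sqrt3/2$. There are $\mathcal O(k)$ cells at distance between $k$ and $k+1$ from any point, and $\gamma>2$. Hence, as in [1, Lemma 2],

$$\sum_{j\notin\text{cell }b}p_jg_{bj}\le C\rho K,\qquad\sum_{b:\,j\notin\text{cell }b}g_{bj}\le C\rho.\tag{25}$$

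Put $\psi_b(x)=\sum_jp_j\min\{1,g_{bj}/x\}$ and $\eta=(1-\alpha)\gamma$. For $0<y\le1$, integration in polar coordinates shows that $\mathbb E\min\{1,yD_j^{-\eta}\}$ is of order $y^{2/\eta}$ if $\eta>2$, and of order $y$ if $\eta<2$. With (25), this gives

$$cK(\rho/x)^{2/\gamma_{\rm e}}\le\mathbb E\psi_b(x)\le CK(\rho/x)^{2/\gamma_{\rm e}}\qquad(x\ge\rho).\tag{26}$$

Let $\ell$ be a fixed constant multiple of $L$. The sum $\psi_b(x)$ has independent terms in $[0,1]$, so Chernoff bounds apply.

At $x=C\rho\sqrt{M_0}$, we have $1/x\le\ell/2$ and $\mathbb E\psi_b(x)\le\ell/4$. Thus $\psi_b(x)\le\ell/2$ w.h.p., and $\theta_b\le x$.

The point $x=c\rho(K/L)^{\gamma_{\rm e}/2}$ is at least $\rho$ because $K\ge CL$, and there $\mathbb E\psi_b(x)\ge2\ell$. Thus $\psi_b(x)\ge\ell$ w.h.p., and $\theta_b\ge x$. Also $\theta_b\ge1/\ell$ always.

We conclude that w.h.p., for all $b$,

$$c\rho L\sqrt{M_0}\le\tau_b\le C\rho L\sqrt{M_0}.\tag{27}$$

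**Step II: Achievability.** BS $b$ treats itself as a network with one BS and $n$ devices. It runs Stage I. It then applies (15), with $w_j=p_j$, to the remaining devices in decreasing order of $g_{bj}$. It stops once all devices with $g_{bj}\ge\rho$ are decided, and these include its whole cell.

With one BS, $T$ is a scalar and $\mathcal R_j=\kappa_j\Pi$. When $i$ is tested, $\kappa_j\le\kappa_i$ for all $j\in\mathcal U$, and $\operatorname{tr}\mathcal R_i\ge\kappa_iL^2/2$ by (13). Moreover, by (25) and (27),

$$\frac1{\kappa_i}=\frac{\tau_b^2}{Mg_{bi}^2}+\sum_{j\in\mathcal U}p_j\frac{g_{bj}^2}{g_{bi}^2}\le\frac{\tau_b^2}{M\rho^2}+\psi_b(\rho)\le C\Big(\frac{L^2M_0}{M}+K\Big).$$

The hypotheses of (i) make $\kappa_iL^2$ a large multiple of $t$. Proposition 2 with $\kappa=\kappa_i$ and a union bound prove (i).

**Step III: Converse.** Let $\mathcal U=\{j:D_j\ge1/2\}$. This region occupies more than $2/3$ of each cell, so $K_{\mathcal U}\ge BK/2$ w.h.p.

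For $j\in\mathcal U$, (25) gives $\sum_bg_{bj}^2\le C\rho^2$. By (27), $\operatorname{tr}A_{\mathcal U}\le CBKM/(L^2M_0)$. Since $\log\det(I+A)\le B\log(1+\operatorname{tr}A/B)$, Theorem 2 gives

$$K\log\frac NK\le CL^2\log\Big(1+\frac{CKM}{L^2M_0}\Big).$$

The first claim of (ii) follows from $\log(1+x)\le x$. The second follows from $L^2M_0\ge K^2$. ∎

## Appendix G: Proof of Theorem 5

Fix $b$ and put $x_j=a_jg_{bj}$. Take three submatrices of $Y_b$ of size $\lfloor L/3\rfloor\times\lfloor M/3\rfloor$, with disjoint rows and disjoint columns. For Type I signatures, given $x$, these blocks and their signature segments are independent copies of the one-BS model. We rename their dimensions $L$ and $M$, which changes only constants. In each step, $s_j$, $z_j$, $\Sigma$, and $\widehat\Sigma$ refer to the block in use.

Put $\bar x=C\rho\sqrt{M_0}$ and $\tau=L\bar x/16$. The BS knows both numbers. The Chernoff argument of Appendix F, now over positions and activities, together with (25), shows that w.h.p.

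$$1+\sum_j\min\{x_j,\bar x\}\le\tau,\qquad\sum_{j\in\text{cell }b}a_j\le2K,\qquad\sum_{j\notin\text{cell }b}x_j\le C\rho K.\tag{28}$$

Condition on such an $x$. At most $L/16$ of its entries are $\bar x$ or larger.

**Step I: Finding the strong devices.** On the first block, compute $c_j=1/(s_j^H\widehat\Sigma^{-1}s_j)$. Since $M\ge CL$, Lemma 1(a) applied to the whitened samples gives $\Sigma/2\preceq\widehat\Sigma\preceq2\Sigma$ w.h.p.

Let $\Sigma_{-j}=\Sigma-x_js_js_j^H$. The Sherman–Morrison formula gives

$$\frac1{s_j^H\Sigma^{-1}s_j}=x_j+\frac1{s_j^H\Sigma_{-j}^{-1}s_j}.$$

Let $P$ annihilate the signatures of the devices $k\ne j$ with $x_k\ge\bar x$, and put $v=Ps_j/\|Ps_j\|$. By Cauchy–Schwarz and Lemma 1(b), w.h.p.

$$s_j^H\Sigma_{-j}^{-1}s_j\ge\frac{|v^Hs_j|^2}{v^H\Sigma_{-j}v}\ge\frac4{\bar x}.$$

Thus $x_j/2\le c_j\le2x_j+\bar x/2$. Set $\mathcal N=\{j:c_j\ge3\bar x\}$. Its members have $x_j\ge\bar x$, so they are active and number at most $L/16$. Declare them active. All other devices have $x_j\le6\bar x$.

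In each of the two remaining blocks, let $P$ annihilate the signatures in $\mathcal N$. Let $\Pi$ project Hermitian matrices orthogonally onto $\mathcal V=\{F\in\mathcal H:PFP=F\}$, whose dimension $m$ lies in $[L^2/2,L^2]$. Condition on $\mathcal N$ and $P$. By (28) and Lemmas 1(a) and 2, w.h.p.

$$\|P\Sigma P\|_{\rm op}\le C\tau,\qquad L/8\le\|\Pi z_j\|\le L\quad(j\notin\mathcal N).\tag{29}$$

**Step II: Estimating the other devices.** On the second block, let $\Psi$ have the unit columns $\Pi z_j/\|\Pi z_j\|$ for $j\notin\mathcal N$. Put $\xi_j=x_j\|\Pi z_j\|$, so that $\Pi\Sigma=\Psi\xi$. By Lemma 3, w.h.p.

$$\|\Psi^T(\Pi\widehat\Sigma-\Psi\xi)\|_\infty\le\lambda\triangleq C\tau\sqrt{t/M}.$$

Let $\tilde\xi$ minimize the $\ell_1$ norm among all vectors satisfying this inequality in place of $\xi$. This is a linear program.

We use two published facts about the restricted isometry constant $\delta_{2k}$.

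1. Consider $n'\ge m$ independent random vectors in $\mathbb R^m$ of norm $\sqrt m$, whose marginals along unit vectors have uniformly bounded sub-exponential norms. After division by $\sqrt m$, they satisfy $\delta_{2k}\le1/2$ with probability at least $1-e^{-c\sqrt m}$, provided that $k\le cm/\log^2(en'/m)$. See [3, Thm. 5], which rests on [23].
2. If $\delta_{2k}(\Psi)\le1/2$, there is an absolute $\vartheta<1$ such that $\|v_{\mathcal S}\|\le\vartheta\|v_{\mathcal S^c}\|_1/\sqrt k+C\|\Psi v\|$ for all $v$ and all $|\mathcal S|\le k$ [24, Thm. 6.13].

To apply the first fact, replace any column of $\sqrt m\,\Psi$ with $\|\Pi z_j\|<L/8$ by an independent sign vector. Pad with further sign vectors if there are fewer than $m$ columns. By (P3), the resulting columns have bounded sub-exponential norms, and by (29), w.h.p. none was replaced. Thus $\delta_{2k}(\Psi)\le1/2$ w.h.p. for $k=\lfloor c_1L^2/t^2\rfloor$, where $c_1\le1$ is a small constant. The hypothesis on $K$ ensures $k\ge2K$.

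Let $\mathcal S$ be the set of active devices of cell $b$ outside $\mathcal N$. By (28), $|\mathcal S|\le k$ and $\sigma\triangleq\|\xi_{\mathcal S^c}\|_1\le CL\rho K$.

Put $v=\tilde\xi-\xi$. Minimality gives $\|v_{\mathcal S^c}\|_1\le\|v_{\mathcal S}\|_1+2\sigma$. The second fact then gives

$$\|v\|_1\le C(\sigma+\sqrt k\,\|\Psi v\|).$$

Feasibility of $\xi$ and $\tilde\xi$ gives $\|\Psi v\|^2\le2\lambda\|v\|_1$. Hence $\|\Psi v\|\le C(\lambda\sqrt k+\sigma/\sqrt k)$.

Apply the second fact to the $k$ largest entries of $v$. The other entries have Euclidean norm at most $\|v\|_1/\sqrt k$. It follows that $\|v\|\le C(\lambda\sqrt k+\sigma/\sqrt k)$.

With $\tilde x_j=\tilde\xi_j/\|\Pi z_j\|$, the error $e=(x_j-\tilde x_j)_{j\notin\mathcal N}$ therefore satisfies

$$\|e\|\le C\Big(\frac\lambda t+\frac{\rho Kt}{L}\Big).\tag{30}$$

**Step III: Testing.** On the third block, for $i\notin\mathcal N$, put $F=\Pi z_i$ and

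$$\hat x_i=\|F\|^{-2}\Big\langle F,\ \widehat\Sigma-\sum_{j\notin\mathcal N\cup\{i\}}\tilde x_js_js_j^H\Big\rangle.$$

Then

$$\|F\|^2(\hat x_i-x_i)=\sum_{j\notin\mathcal N\cup\{i\}}e_j\langle F,z_j\rangle+\langle F,\widehat\Sigma-\Sigma\rangle.$$

The vector $e$ is independent of this block. By (P3) and (17), the sum is at most $Ct\|e\|\|F\|$ in absolute value w.h.p. By Lemma 3, the last term is at most $C\lambda\|F\|$ w.h.p. Using (29) and (30),

$$|\hat x_i-x_i|\le\frac{C(\lambda+t\|e\|)}L\le C\rho\Big(\sqrt{\frac{M_0t}M}+\frac{Kt^2}{L^2}\Big)<\frac\rho2.$$

A device in cell $b$ has $x_i=0$ or $x_i\ge\rho$, so thresholding $\hat x_i$ at $\rho/2$ decides it correctly. A union bound over devices and BSs completes the proof. ∎
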